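\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{cond}{Condition}
\newtheorem{aspt}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\hU}{\widehat U}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

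\title[Adiabatic elimination without dark states]{Adiabatic elimination without dark states and a quantum Kipnis--Varadhan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Trotter--Kato theorem for singularly perturbed quantum stochastic models whose fast part has arbitrary stationary states. It characterizes strong convergence of the system and the fields to a reduced model, driven by a new noise built from the fluctuations of the fast dynamics. Under detailed balance, with no spectral gap, we deduce that a bounded reduced model exists if and only if the Green--Kubo integral of the coupling is finite. In finite dimensions a single centering condition is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

A Hudson--Parthasarathy equation \cite{HP} describes a quantum system together with the fields that drive it and carry its output. A model with two separated time scales takes the form
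\begin{multline}\label{eq:qsde}
dU^{(k)}_t=\big\{(S-I)\,d\Lambda_t+(kF+G)\,dA^\dag_t-(kF+G)^*S\,dA_t\\
+(k^2Y_0+kY_1+Y_2)\,dt\big\}U^{(k)}_t,
\end{multline}
where the indices of the $n$ field channels are suppressed. Adiabatic elimination seeks to replace \eqref{eq:qsde}, for large $k$, by an equation for the slow degrees of freedom alone. Bouten, van Handel and Silberfarb \cite{BHS} proved strong convergence to such an equation, with unbounded coefficients, when the slow states are \emph{dark}: they are annihilated by $F$ and $Y_0$.

Many standard eliminations are not of this kind. A thermal cavity, the pumped atom of a laser and a strongly monitored system all emit of the order of $k^2$ photons per unit time, so no limit can be expected in the original Fock space. Their effect on the slow system comes from fluctuations about a stationary state, as in classical homogenization. If the fast system is infinitely extended, it may also have no spectral gap.

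This paper develops the limit theory for such models. The fast dynamics need only be mean ergodic, with a discrete family of stationary sectors. The results are as follows.

\begin{itemize}
\item The fast dynamics determines a new Fock space, and isometries $J_k$ that embed it in the original model without acting on the slow system. The same $J_k$ serve for all couplings and all inputs. Theorem \ref{thm:tk} characterizes strong convergence relative to $J_k$, and theorem \ref{thm:corr} reduces it, for unbounded coefficients, to a Poisson equation.
\item If the fast dynamics satisfies detailed balance, no Poisson equation is needed. A bounded reduced model exists exactly when the two-point correlation of the coupling is integrable. Theorem \ref{thm:kv} proves this for unbounded Hamiltonian couplings, and theorem \ref{thm:sector} for all bounded couplings with arbitrary input fields.
\item For a finite dimensional system, \eqref{eq:qsde} has a limit if and only if $Y_1+F^*G$ averages to zero under the fast dynamics (corollary \ref{cor:fd}). No other structural assumption is required.
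\end{itemize}

\subsection*{Relation to previous work}

Singular perturbations of quantum stochastic equations were treated in \cite{GvH,BS,BHS}, always with dark slow states. We keep the principle of \cite{BHS} that one should work with semigroups on a Hilbert space, and use the correctors of Kurtz \cite{Kur}. Our Hilbert space is the GNS space of the fast dynamics. General stationary states have been studied for finite dimensional master equations, where the fields are traced out; see \cite{ACSR,BFNPY,GSTV}. The need for a justification with unbounded operators is noted in \cite{LR}.

The closest results on the fields are the local asymptotic normality theorems of Gu\c{t}\u{a} and Kiukas \cite{GK} and of Girotti, Kiukas and Gu\c{t}\u{a} \cite{GKG}. In our terms they concern a finite dimensional irreducible fast system and a one dimensional slow system. We borrow from this work the computation of overlaps through two-sided semigroups, and the expression $G+[X,F]$ in corollary \ref{cor:fd} appears in \cite{GK}.

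The limit is also related to weak coupling limits \cite{Dav74,AFL,DD}; see \cite{Ree} for recent work on non-Markovian driving. The comparison of evolutions through isometries follows Derezi\'nski and De Roeck \cite{DD}. For reservoirs that are not quasifree, the usual proofs need bounds on correlations of every order \cite{FLY}. Theorems \ref{thm:kv} and \ref{thm:sector} need only the two-point function. To our knowledge they are new even for the master equation.

Reverse martingale approximation is due to Gordin \cite{Gor}. Theorem \ref{thm:kv} is a noncommutative form of the central limit theorem of Kipnis and Varadhan \cite{KV}. The sector condition and approximate correctors come from the classical theory \cite{KLO}, in which time-ordered products can be treated by rough paths \cite{DOP}.

\subsection*{Organization of the paper}

Section \ref{sec:main} states the results and section \ref{sec:ex} gives examples. The convergence theorem is proved in section \ref{sec:pf1}, and the singular perturbation theorems in section \ref{sec:pf2}.

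\section{Main results}\label{sec:main}

Hilbert spaces are separable, and inner products are linear on the right. Let $\cH$ be the system space and $\cF$ the Fock space over $L^2(\mathbb R_+;\mathbb C^n)$. We measure time on the fast scale. If $\Sigma_k$ is the second quantization of $f\mapsto k^{-1}f(\cdot/k^2)$, then
$$
\Sigma_kU^{(k)}_t\Sigma_k^*=R_{k^2t}W^{(k)}_{k^2t}.
$$
Here the fast evolution $R$ has coefficients $(S,F,Y_0)$, while $RW^{(k)}$ has coefficients $(S,F+G/k,Y_0+Y_1/k+Y_2/k^2)$. With $\theta_t$ the shift of the noise, the maps $\alpha_t(a)=R_t^*\theta_t(a)R_t$ form a semigroup of endomorphisms of $\cA=B(\cH\otimes\cF)$. We call this the \emph{Fock setting}; in it $R$ may be any strongly continuous adapted unitary cocycle, and $W^{(k)}$ is adapted. To include infinite fast systems, we assume only the following.

\begin{cond}[Mean ergodicity]\label{cond:erg}
$\cA$ is a von Neumann algebra with separable predual, and $\alpha_t$ is a weak$^*$ continuous semigroup of normal unital $*$-endomorphisms. The weak$^*$ limit
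$$
E(a)=\lim_{t\to\infty}\frac1t\int_0^t\alpha_s(a)\,ds
$$
exists for all $a$ and defines a normal map. Its range, the fixed point algebra $\cN$, is isomorphic to $\bigoplus_\nu B(\cK_\nu)$.
\end{cond}

We call $\cH_0=\bigoplus_\nu\cK_\nu$ the slow space and regard $\cN$ as acting on it. Let $\cG\supset\cH_0$ be the minimal Stinespring space of $E$. Thus $\cA$ acts normally on $\cG$, the set $\cA\cH_0$ is total, and $PaP=E(a)$ on $\cH_0$, where $P$ is the projection onto $\cH_0$. A vector in $\cH_0$ describes a state of the slow system together with a purified equilibrium of everything else.

The formula $V_t(au)=\alpha_t(a)u$, $u\in\cH_0$, defines a strongly continuous semigroup of isometries with
\begin{equation}\label{eq:inter}
V_ta=\alpha_t(a)V_t,\qquad V_t^*\alpha_t(a)=aV_t^*.
\end{equation}
Its ergodic projection maps $au$ to $E(a)u$, and so equals $P$. By \eqref{eq:inter}, $Q_t=I-V_tV_t^*$ commutes with $\alpha_t(\cA)$. As a representation of $\cN$ we have $\cG=\bigoplus_\nu\cK_\nu\otimes\cR_\nu$, and we assume throughout that each $\cR_\nu$ is infinite dimensional.

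In the Fock setting, let $\mathbb E$ be the vacuum expectation and $\cP_t(y)=\mathbb E[\alpha_t(y)]$ the fast Markov semigroup on $B(\cH)$.

\begin{lem}\label{lem:fock}
In the Fock setting, all these assumptions hold if the time averages of $\rho\circ\cP_t$ converge in norm for every normal state $\rho$. Then $\cG=\cG_0\otimes\cF$, where the vacuum subspace $\cG_0$ is the closed span of $B(\cH)\cH_0$. It is invariant under $V_t^*W_t$ for adapted $W_t$, and the adjoint of the restriction maps $yv$ to $\mathbb E[W_t^*\alpha_t(y)]v$ for $y\in B(\cH)$, $v\in\cH_0$.
\end{lem}

The hypothesis holds if $\dim\cH<\infty$, if the fast master equation relaxes to equilibrium, or if it has a faithful stationary state \cite{Fri}.

\begin{definition}
A \emph{perturbation} is a sequence of $\sigma$-strongly continuous families of isometries $W_t^{(k)}\in\cA$ such that $W^{(k)}_{s+t}=\alpha_s(W^{(k)}_t)W^{(k)}_s$, and $W_t^{(k)}\to I$ $\sigma$-strongly as $k\to\infty$ for each $t$.
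\end{definition}

By \eqref{eq:inter}, $T_t^{(k)}=V_t^*W_t^{(k)}$ is a strongly continuous contraction semigroup on $\cG$. We write $\sL^{(k)}$ for its generator and $\sL_0$ for that of $V_t^*$.

We now construct the limit noise. Let $\fM$ be the space of \emph{reverse martingales}, that is, of functions $m:\mathbb R_+\to\cG$ with
$$
m_{s+t}=m_s+V_sm_t,\qquad V_t^*m_t=0.
$$
As $m_s\perp V_sm_t$, we have $\|m_t\|^2=t\|m_1\|^2$. Hence $m\mapsto m_1$ identifies $\fM$ with a closed subspace of $\cG$, and $\la m_s,m'_t\ra=(s\wedge t)\la m,m'\ra$.

Let $e_\nu$ be the projection onto the closed span of $\cA\cK_\nu$. These projections are orthogonal, sum to $I$, and commute with $\cA$ and $V_t$. Since $\cN$ commutes with $V_t$, there are Hilbert spaces $\fk_{\mu\nu}$ with $e_\nu\fM=\bigoplus_\mu\cK_\mu\otimes\fk_{\mu\nu}$. Thus
$$
\fM\subset\cH_0\otimes\fk,\qquad \fk=\bigoplus_{\mu,\nu}\fk_{\mu\nu},
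$$
compatibly with the action of $\cN$. Let $\hF$ be the Fock space over $L^2(\mathbb R_+;\fk)$. We identify $\cH_0$ with the vacuum subspace of $\cH_0\otimes\hF$.

Suppose $K$ generates a strongly continuous contraction semigroup $e^{tK}\in\cN$ on $\cH_0$, and $L:\Dom K\to\fM$ is linear with $Le_\nu=e_\nu L$ and $\|Lu\|^2=-2\re\la u,Ku\ra$. The minimal solution with vacuum input of
\begin{equation}\label{eq:lim}
d\hU_t=\{L\,d\widehat A^\dag_t+K\,dt\}\hU_t
\end{equation}
is the contraction $\hU_t:\cH_0\to\cH_0\otimes\hF_{t]}$ whose $j$-particle component at times $s_1<\dots<s_j<t$ is $e^{(t-s_j)K}L\cdots e^{(s_2-s_1)K}Le^{s_1K}u$. As usual, $u\mapsto Le^{\cdot K}u$ is extended by continuity as a map into $L^2(\mathbb R_+;\fM)$.

\begin{definition}
$(K,L)$ is a \emph{reduced model} if every $\hU_t$ is isometric. This absence of explosion is automatic for bounded $K$.
\end{definition}

We write $\hU_{t,s}$ for the copy of $\hU_{t-s}$ on $[s,t]$, and $W_{t,s}=\alpha_s(W_{t-s})$.

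\subsection{A Trotter--Kato theorem with a change of noise}

\begin{thm}[Convergence]\label{thm:tk}
There are isometries $J_k=\bigoplus_\nu I_{\cK_\nu}\otimes J_{k,\nu}$ from $\cH_0\otimes\hF$ into $\cG$, depending only on $(\cA,\alpha)$, with
\begin{equation}\label{eq:norm}
J_ku\to u,\qquad \|J_k(m\otimes1_{[0,t]})-k^{-1}m_{k^2t}\|\to0
\qquad(u\in\cH_0,\ m\in\fM,\ t\ge0),
\end{equation}
such that the following are equivalent for every perturbation $W^{(k)}$ and every reduced model $(K,L)$.
\begin{enumerate}
\item[(a)] For each $u$ in a core for $K$ there are $u_k\in\Dom\sL^{(k)}$ with
$$
u_k\to u,\qquad k^2\sL^{(k)}u_k\to Ku,\qquad k(W^{(k)}_1-V_1)u_k\to Lu.
$$
\item[(b)] For all $u\in\cH_0$ and $\tau<\infty$,
$$
\lim_{k\to\infty}\sup_{0\le t\le\tau}\|W^{(k)}_{k^2t}u-J_k\hU_tu\|=0.
$$
\end{enumerate}
We then say that $W^{(k)}$ converges to $(K,L)$. In this case, locally uniformly in $t$,
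\begin{equation}\label{eq:master}
\sup_{a\in\cA,\,\|a\|\le1}\big|\la W^{(k)}_{k^2t}u,\alpha_{k^2t}(a)W^{(k)}_{k^2t}u\ra-\la\hU_tu,E(a)\hU_tu\ra\big|\to0.
\end{equation}
Moreover, let $W^{(k,1)},\dots,W^{(k,j)}$ converge, with limit evolutions $\hU^1,\dots,\hU^j$. For $u\in\cH_0$, $x_i\in\cN$ and $0=t_0<\dots<t_j$, the vectors
\begin{equation}\label{eq:word}
\psi_k=x_jW^{(k,j)}_{k^2t_j,k^2t_{j-1}}\cdots x_1W^{(k,1)}_{k^2t_1,0}u,\qquad
\psi=x_j\hU^j_{t_j,t_{j-1}}\cdots x_1\hU^1_{t_1,0}u
\end{equation}
satisfy $\|\psi_k-J_k\psi\|\to0$.
\end{thm}

Condition (a) involves only one unit of fast time. For $a\in B(\cH)$, \eqref{eq:master} is trace norm convergence of the master equation. The last assertion allows one to intervene on the slow system and to switch the coupling or the input.

To treat inputs in the Fock setting, let $D^\beta_t$ be the Weyl operator of $\beta1_{[0,t]}$, $\beta\in\mathbb C^n$. Then $W^{(k)}_tD_t^{\beta/k}$ is again a perturbation.

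\begin{cor}[Input fields]\label{cor:input}
Suppose $W^{(k)}D^{\beta/k}$ converges to $(K^\beta,L^\beta)$ for every $\beta$. Then $\hU_t$ extends to an isometry $\cH_0\otimes\cF_{t]}\to\cH_0\otimes\hF_{t]}$, and
$$
\|W^{(k)}_{k^2t}\Sigma_k\psi-J_k\hU_t\psi\|\to0\qquad\text{for all }\psi\in\cH_0\otimes\cF_{t]}.
$$
If the limits are bounded and $L^\beta u=Lu+N(u\otimes\beta)$ for a linear map $N$, then $N$ is an isometry and $K^\beta u=Ku-L^*N(u\otimes\beta)-\frac12|\beta|^2u$.
\end{cor}

In the last case $\hU$ is the Hudson--Parthasarathy evolution with coefficients $(N,L,K)$, input multiplicity $\mathbb C^n$ and output multiplicity $\fk$.

\subsection{Singular perturbations}

The first criterion is algebraic.

\begin{thm}[Correctors]\label{thm:corr}
Let $W^{(k)}$ be a perturbation with $\sL^{(k)}=\sL_0+k^{-1}\sL_1+k^{-2}\sL_2$ on a common domain $\cD$, and let $\cD_0\subset\cD\cap\cH_0$. Suppose that for each $u\in\cD_0$ the limit $c(u)=\lim k(W_1^{(k)}-I)u$ exists, and $\sL_0\chi=-\sL_1u$ has a solution $\chi\in\cD$. Then the limits in \emph{(a)} are attained on $\cD_0$ with
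$$
Ku=P(\sL_2u+\sL_1\chi),\qquad Lu=c(u)+(I-V_1)\chi.
$$
If these maps extend to a reduced model with core $\cD_0$, then $W^{(k)}$ converges to it. This is always so when $\cD_0=\cH_0$.
\end{thm}

A basic case is an unbounded Hamiltonian coupling, defined by cutoffs.

\begin{aspt}[Hamiltonian coupling]\label{as:ham}
$W^{(k)}$ is a perturbation and $H$ is selfadjoint on $\cG$. There are selfadjoint $H_j\in\cA$ with $H_j\xi\to H\xi$ on $\Dom H$, such that for each $k$ and $t$ the solutions of $\dot W_t=-ik^{-1}\alpha_t(H_j)W_t$, $W_0=I$, converge strongly on $\cG$ to $W^{(k)}_t$ as $j\to\infty$.
\end{aspt}

For the cutoffs, the generator is $\sL_0-ik^{-1}H_j$, and Duhamel's formula reads $(W_1-I)u=-ik^{-1}\int_0^1V_sW_{1-s}H_ju\,ds$. Letting $j\to\infty$ gives
\begin{equation}\label{eq:ham}
\sL^{(k)}=\sL_0-ik^{-1}H\ \text{ on }\Dom\sL_0\cap\Dom H,\qquad c(u)=-i\int_0^1V_sHu\,ds,
\end{equation}
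the latter for $u\in\cH_0\cap\Dom H$.

Without a gap the Poisson equation may have no solution. Under detailed balance we nevertheless obtain an exact criterion.

\begin{thm}[Quantum Kipnis--Varadhan theorem]\label{thm:kv}
Under assumption \ref{as:ham}, let $\cG_0\supset\cH_0$ be a closed subspace invariant under $\cN$, $H_j$ and $V_t^*$. Suppose that $V_t^*|_{\cG_0}=e^{-tZ^2}$ with $Z\ge0$ selfadjoint, and that $\cD=\Dom Z^2\cap\Dom H$ contains $\cH_0$ and is a core for $Z$. Then $W^{(k)}$ converges to a bounded reduced model if and only if
\begin{equation}\label{eq:gk}
\int_0^\infty\la Hu,V_t^*Hu\ra\,dt<\infty\qquad\text{for all }u\in\cH_0.
\end{equation}
In that case, for $u,v\in\cH_0$ and $x\in\cN$,
$$
\la v,Ku\ra=-\int_0^\infty\la Hv,V_t^*Hu\ra\,dt,\qquad
\la Lv,xLu\ra=2\int_0^\infty\la Hv,xV_t^*Hu\ra\,dt.
$$
\end{thm}

In the Fock setting with a faithful stationary state $\sigma$, selfadjointness is the detailed balance condition $\sigma(y^*\cP_t(y'))=\sigma(\cP_t(y)^*y')$. The domain hypothesis is automatic for bounded $H$. It is also automatic when $\cA$ is the algebra of bounded functionals of a stationary ergodic reversible Markov process and $H$ is a square integrable function of its initial state. Then $PW^{(k)}_{k^2t}P$ is the characteristic function of an additive functional, and we recover the central limit theorem of \cite{KV}.

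Next we allow the coupling to the fields to be perturbed as well. With $M=S^*G$ and $C=Y_1+F^*G$, the It\^o rule turns \eqref{eq:qsde} into
\begin{equation}\label{eq:int}
dW^{(k)}_t=\big\{k^{-1}\alpha_t(M)\,dA_t^\dag-k^{-1}\alpha_t(M)^*dA_t+\alpha_t(k^{-1}C+k^{-2}Y_2)\,dt\big\}W^{(k)}_t,
\end{equation}
where $C^*=-C$ and $Y_2+Y_2^*=-M^*M$. For bounded $M,C,Y_2$ and any fast evolution $R$, the solution is a unitary $\alpha$-cocycle \cite{EH,BLS}. The Picard series shows that it is a perturbation. On $\cG_0$ the annihilation integral vanishes and the series converges in operator norm, so that
\begin{equation}\label{eq:born}
W_1^{(k)}|_{\cG_0}=I+k^{-1}W'+k^{-2}W''+O(k^{-3}),
\end{equation}
with $W'=\int_0^1\{\alpha_s(M)\,dA_s^\dag+\alpha_s(C)\,ds\}$. Put $T=V_1^*|_{\cG_0}$ and
$$
\|\xi\|_1^2=\|(I-V_1)\xi\|^2=2\re\la\xi,(I-T)\xi\ra\qquad(\xi\in\cG_0).
$$

\begin{aspt}[Sector condition]\label{as:sector}
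We have $\ker(I-T)=\cH_0$, and for some constant $c$, $|\la\xi,(I-T)\xi'\ra|\le c\|\xi\|_1\|\xi'\|_1$ on $\cG_0$.
\end{aspt}

This holds under detailed balance, by the Cauchy--Schwarz inequality. It also holds when $I-T$ is invertible on $\cG_0\ominus\cH_0$, since $\|\xi\|_1\ge\|(I-T)\xi\|$.

\begin{thm}[Bounded couplings]\label{thm:sector}
Let $M,C,Y_2$ be bounded. Under assumption \ref{as:sector}, the solution of \eqref{eq:int} converges to a bounded reduced model if and only if
\begin{equation}\label{eq:var}
\sup_{t\ge1}\ \frac1t\Big\|\int_0^tV_sCu\,ds\Big\|^2<\infty\qquad\text{for all }u\in\cH_0.
\end{equation}
In that case both conclusions of corollary \ref{cor:input} hold, and with $\chi_\rho=(I-\rho T)^{-1}V_1^*W'u$,
$$
Ku=\lim_{\rho\uparrow1}P(W''u+W'\chi_\rho),\qquad Lu=\lim_{\rho\uparrow1}\,\big(W'u+(I-V_1)\chi_\rho\big).
$$
\end{thm}

\begin{cor}[Finite dimensional systems]\label{cor:fd}
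Let $\dim\cH<\infty$. The perturbation defined by \eqref{eq:qsde} converges if and only if $E(C)=0$. In that case both conclusions of corollary \ref{cor:input} hold, and
$$
K=E(Y_2+XY_1+F^*XG),\qquad\text{where}\quad Y_0^*X+XY_0+F^*XF=-C.
$$
Suppose also that the fixed points of $\cP$ commute with the entries of $F$, as they do when there is a faithful stationary state \cite{Fri}. Then, for $x\in\cN$,
$$
L^{\beta'*}xL^\beta=E(G_{\beta'}^*\,\mathbb E[x]\,G_\beta),\qquad G_\beta=G+[X,F]+S\beta.
$$
\end{cor}

\begin{rem}\label{rem:sharp}
The necessity statements do not depend on our notion of convergence. Suppose $\dim\cH_0<\infty$ and the relevant condition (\eqref{eq:gk}, \eqref{eq:var} or $E(C)=0$) fails. The proofs show that even the amplitudes $PW^{(k)}_{k^2t}P$ then have no pointwise limit that is continuous at $t=0$.
\end{rem}

\begin{rem}
We obtain no rates, and we start the fast variables in equilibrium. The isometries $J_k$ involve the purified fast system as well as the fields, and we give no closed formula for them beyond \eqref{eq:norm}. For dark states the formula for $K$ reduces to that of \cite{BHS}. The infinite dimensional theorem of that paper does not assume mean ergodicity, so it is not formally a special case of ours.
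\end{rem}

\section{Examples}\label{sec:ex}

\subsection{A one-atom laser}

Let $\cH=\ell^2(\mathbb Z_+)\otimes\mathbb C^2$, and let $b$ be the annihilation operator of the cavity. The fast dynamics pumps and damps the atom: $S=I$, $F=(\sqrt{\gamma_+}\,\sigma_+,\sqrt{\gamma_-}\,\sigma_-)$ and $Y_0=-\frac12F^*F$, with $\gamma_\pm>0$. There is no dark state. We have $\cH_0=\ell^2(\mathbb Z_+)$, and the atom is excited with probability $\gamma_+/\gamma$, where $\gamma=\gamma_++\gamma_-$.

Take the coupling $H=b\sigma_++b^\dag\sigma_-$. By \cite[\S3.1]{BHS} it defines unitary cocycles for which the finite particle vectors form a core. The convergence theorem of \cite[\S2.1]{BHS}, applied on the fast time scale, then verifies assumption \ref{as:ham} for the spectral cutoffs of $H$.

For a finite particle vector $u$ we have $\sL_0Hu=-\frac\gamma2Hu$. So theorem \ref{thm:corr} applies with $\chi=-2iHu/\gamma$, and gives
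$$
K=-\frac2{\gamma^2}(\gamma_+bb^\dag+\gamma_-b^\dag b),\qquad Lu=b^\dag u\otimes\kappa_++bu\otimes\kappa_-
$$
for two fixed vectors $\kappa_\pm\in\fk$. The identity $\|Lu\|^2=-2\re\la u,Ku\ra$ forces $\kappa_+\perp\kappa_-$ and $\|\kappa_\pm\|^2=4\gamma_\pm/\gamma^2$. The photon number follows a linear birth and death process, so there is no explosion. The model therefore converges strongly to a linear amplifier.

\subsection{Strong measurement}

Let $\dim\cH<\infty$, $S=I$, $G=Y_2=0$ and $Y_0=-F^2/2$, where $F=\sum f_\nu\pi_\nu$ is selfadjoint with distinct eigenvalues $f_\nu$. Let $Y_1=-iH$. Now $\cK_\nu=\pi_\nu\cH$ and $E(y)=\sum\pi_\nu y\pi_\nu$. By corollary \ref{cor:fd}, there is a limit exactly when $\pi_\nu H\pi_\nu=0$ for all $\nu$, and then
$$
L^*xL=\sum_{\mu\ne\nu}\frac{4\,\pi_\nu H\pi_\mu\,x\,\pi_\mu H\pi_\nu}{(f_\mu-f_\nu)^2},\qquad K=-\tfrac12L^*L.
$$
These are the familiar rates of measurement-induced jumps \cite{BBT}. Here they arise from a limit of state vectors, with the jump $\nu\to\mu$ recorded in the channel $\fk_{\mu\nu}$.

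\subsection{A diffusive many-body environment}

Put a qubit in a faithful state $\sigma$ at each site of $\mathbb Z^d$, and exchange neighboring qubits at the rings of independent rate one Poisson clocks. This is a quantum exclusion process, and it has no gap. Let $\mathcal M$ be the von Neumann algebra of the qubits in the product state, and let $\cA=B(\cH_0)\mathbin{\bar\otimes}\mathcal M\mathbin{\bar\otimes}L^\infty(\text{clocks})$ with $\dim\cH_0<\infty$. The map $\alpha_t$ shifts the clocks and applies the permutation accumulated up to time $t$.

Two products of centered one-site observables are uncorrelated unless the permutation maps one support onto the other, and the probability of this tends to zero. As in the proof of lemma \ref{lem:fock}, condition \ref{cond:erg} follows with $\cN=B(\cH_0)$. The permutation has the same law as its inverse, so $V_t^*$ is selfadjoint on $\cG_0=\cH_0\otimes L^2(\mathcal M)$.

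Let $H\ne0$ be any interaction between the slow system and the qubit at the origin with $E(H)=0$. Then $\la Hv,V_t^*Hu\ra=p_t\la Hv,Hu\ra$, where $p_t\sim c_dt^{-d/2}$ is the return probability of the random walk. By theorem \ref{thm:kv}, \emph{the environment can be eliminated if and only if $d\ge3$}. In that case
$$
K=-g_dE(H^2),\qquad L^*xL=2g_dE(HxH),\qquad g_d=\int_0^\infty p_t\,dt.
$$
For $d=3,4$ the Poisson equation is not solvable, since $\int_0^\infty tp_t\,dt=\infty$.

\section{Proof of the convergence theorem}\label{sec:pf1}

\begin{proof}[Proof of lemma \ref{lem:fock}]
Let $\phi$ be the state of a vector that is in the vacuum after time $s$. Then $\phi\circ\alpha_s=\rho\circ\mathbb E$ for a normal state $\rho$, and hence $\phi\circ\alpha_{s+t}=\rho\circ\cP_t\circ\mathbb E$. Such states are total in $\cA_*$, so $E$ exists and is normal. By Tomiyama's theorem \cite{Tom}, the range of a normal conditional expectation on a type I factor is a direct sum of type I factors. Since $\cN\subset\alpha_1(\cA)$ commutes with the infinite factor $R_1^*B(\cF_{1]})R_1$, each $\cR_\nu$ is infinite dimensional.

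A normal representation of $\cA$ is an ampliation. Thus $\cG=p\cG\otimes\cF$, where $p\in\cA$ is the vacuum projection. Now $\alpha_t(p)$ projects onto the vacuum after time $t$, so $E(p)=I$ and $\cH_0\subset p\cG$. Hence $p\cG$ is spanned by $p\cA p\cH_0=B(\cH)\cH_0$. For $\xi\in p\cG$, adaptedness gives $V_t^*W_t\xi=V_t^*\alpha_t(p)W_t\xi=pV_t^*W_t\xi$. Finally, $\la yv,V_t^*W_t\xi\ra=\la W_t^*\alpha_t(y)v,\xi\ra$.
\end{proof}

We use two known results.

\emph{The Trotter--Kato theorem} \cite[theorem 3.17]{Dav80}. Let $\mathscr A_k$ generate contraction semigroups on a Banach space, and let $\mathscr A$ generate one on a closed subspace. Suppose each $\xi$ in a core for $\mathscr A$ is a limit of vectors $\xi_k$ with $\mathscr A_k\xi_k\to\mathscr A\xi$. Then the semigroups converge strongly on the subspace, locally uniformly in time.

\emph{Davies' core theorem} \cite{Dav77}, \cite[chapter 3]{Fag}. If the minimal solution of \eqref{eq:lim} is isometric, then the operators $|u\ra\la v|$, $u,v\in\Dom K$, span a core for the generator of the trace class semigroup $\rho\mapsto\mathrm{Tr}_{\hF}\,\hU_t\rho\hU_t^*$. The generator maps $|u\ra\la v|$ to $|Ku\ra\la v|+|u\ra\la Kv|+\mathrm{Tr}_\fk|Lu\ra\la Lv|$.

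The next lemma is a form of Kurtz's argument \cite{Kur}.

\begin{lem}\label{lem:kurtz}
Let $\Psi^{(k)}_t=e^{t\mathscr A_k}$ and $\Psi_t$ be strongly continuous contraction semigroups on a Banach space, with $\Psi_t^{(k)}\to\Psi_t$ strongly for each $t$. Suppose the time averages of $\Psi_t$ converge strongly to $\Pi$.
\begin{enumerate}
\item[(i)] For each $y$ there are $w_k$ with $kw_k\to0$ and $k^2\mathscr A_kw_k\to\Pi y-y$.
\item[(ii)] If $\xi_k\to\xi=\Pi\xi$ and $k^2(\Psi_1^{(k)}-I)\xi_k\to y$, then there are $\tilde\xi_k\to\xi$ with $k^2\mathscr A_k\tilde\xi_k\to\Pi y$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $w_k=k^{-2}\int_0^r(1-s/r)\Psi_s^{(k)}y\,ds$ satisfies $k^2\mathscr A_kw_k=r^{-1}\int_0^r\Psi^{(k)}_sy\,ds-y$. Letting $r\to\infty$ slowly with $k$ proves (i). For (ii), take $\tilde\xi_k=\int_0^1\Psi_s^{(k)}\xi_k\,ds+w_k$.
\end{proof}

From now on we often omit the index $k$ on $W_t$ and $T_t$. As $W_1$ and $V_1$ are isometries,
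\begin{equation}\label{eq:energy}
\|(W_1-V_1)\xi\|^2=2\re\la\xi,(I-T_1)\xi\ra=\|T_1\xi-\xi\|^2+\|\xi\|^2-\|T_1\xi\|^2.
\end{equation}
Let $\fT$ be the set of all limits in $\cH_0\times\cH_0\times\cG$ of sequences
\begin{equation}\label{eq:triple}
\big(u_k,\ k^2\sL^{(k)}u_k,\ k(W_1-V_1)u_k\big).
\end{equation}
It is a linear space, invariant under each $e_\nu$. By a diagonal argument, a triple lies in $\fT$ if it can be approached in this way up to an arbitrarily small error. In particular $\fT$ is closed, and (a) extends from a core to $\Dom K$.

\begin{lem}\label{lem:graph}
\begin{enumerate}
\item[(i)] If \eqref{eq:triple} tends to $(u,v,\eta)\in\fT$, then $k^2(T_1-I)u_k\to v$, $\|\eta\|^2=-2\re\la u,v\ra$ and $\eta\in\fM$.
\item[(ii)] If $u_k\to u\in\cH_0$, $k^2(T_1-I)u_k\to y$ and $k(W_1-V_1)u_k\to\eta$, then $(u,Py,\eta)\in\fT$.
\item[(iii)] If every $u\in\cH_0$ is the first entry of a triple in $\fT$, then $\fT$ is the graph of a bounded reduced model.
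\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $k^2(T_1-I)u_k=\int_0^1T_sk^2\sL^{(k)}u_k\,ds\to v$, and the norm identity follows from \eqref{eq:energy}. The vectors $m_t^k=k(W_t-V_t)u_k$ satisfy
$$
m^k_{s+t}=\alpha_s(W_t)m^k_s+V_sm^k_t,\qquad V_t^*m_t^k=k(T_t-I)u_k\to0.
$$
For $s\le1$ it follows that $\alpha_s(W_{1-s})Q_sm^k_s=Q_sm_1^k\to Q_s\eta$. The isometries $\alpha_s(W_{1-s})$ tend strongly to $I$, so $m^k_s\to Q_s\eta$. The displayed identities now show that $m_t^k$ converges for all $t$, and that the limit is a reverse martingale.

(ii) Take $\tilde u_k$ from lemma \ref{lem:kurtz}(ii). Then $u_k-\tilde u_k\to0$ and $k^2(T_1-I)(u_k-\tilde u_k)$ is bounded. By \eqref{eq:energy}, $k(W_1-V_1)(u_k-\tilde u_k)\to0$.

(iii) Let $(0,v,\eta)\in\fT$. Then $\eta=0$ by (i). For any $(u,v',\eta')\in\fT$ we have $\re\la u,v'+zv\ra\le0$ for all $z\in\mathbb C$, so $v\perp u$. Hence $v=0$, and $\fT$ is the graph of operators $K,L$. They are bounded by the closed graph theorem, and they commute with the $e_\nu$.
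\end{proof}

Under (a), the Trotter--Kato theorem gives
\begin{equation}\label{eq:vac}
T_{k^2t}u\to e^{tK}u\qquad(u\in\cH_0),\quad\text{locally uniformly in }t.
\end{equation}
The central step transfers this Hilbert space information to the predual. We identify $\cN_*$ with the $\alpha$-invariant functionals in $\cA_*$ through $\phi\mapsto\phi\circ E$, and write $\omega_{\xi',\xi}=\la\xi',\cdot\,\xi\ra$.

\begin{lem}\label{lem:two}
Let $W^{(k)}$ and $\tilde W^{(k)}$ satisfy \emph{(a)} with reduced models $(K,L)$ and $(K',L')$, whose evolutions are $\hU$ and $\hU'$. Set
$$
(\Phi^{(k)}_t\phi)(a)=\phi(\tilde W_t^*\alpha_t(a)W_t),\qquad(\widehat\Phi_t\phi)(x)=\phi(\hU_t'^*x\hU_t).
$$
Then $\Phi^{(k)}_{k^2t}\phi\to\widehat\Phi_t\phi$ in norm for $\phi\in\cN_*$, locally uniformly in $t$.
\end{lem}

\begin{proof}
First, $\hU_t'^*x\hU_t\in\cN$ for $x\in\cN$. Indeed, starting from $\cK_\nu$, the vacuum component remains in $\cK_\nu$, and the earliest particle lies in $\bigoplus_\mu\fk_{\mu\nu}$. So different sectors stay orthogonal. Apply Davies' theorem to $(K'\oplus K,L'\oplus L)$, take an off-diagonal corner, and restrict functionals to $\cN$. This shows that the $\omega_{u',u}$ with $u'\in\Dom K'$, $u\in\Dom K$ span a core for the generator of $\widehat\Phi$.

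The maps $\Phi_t^{(k)}$ form strongly continuous contraction semigroups on $\cA_*$, and converge strongly to $\phi\mapsto\phi\circ\alpha_t$. The time averages of the latter converge weakly to $\Pi\phi=\phi\circ E$, hence in norm by the mean ergodic theorem.

Take $u_k,u_k'$ as in (a). Since $\alpha_1(a)=V_1aV_1^*+Q_1\alpha_1(a)Q_1$,
$$
\Phi_1^{(k)}\omega_{u_k',u_k}=\omega_{\tilde T_1u_k',T_1u_k}+\omega_{Q_1\tilde W_1u_k',Q_1W_1u_k}\circ\alpha_1.
$$
Now $kQ_1W_1u_k=kQ_1(W_1-V_1)u_k\to Lu$. With lemma \ref{lem:graph}(i) we obtain
$$
k^2(\Phi_1^{(k)}-I)\omega_{u'_k,u_k}\to\omega_{K'u',u}+\omega_{u',Ku}+\omega_{L'u',Lu}\circ\alpha_1
$$
in norm. The image of the right side under $\Pi$ is the generator of $\widehat\Phi$ applied to $\omega_{u',u}$. Lemma \ref{lem:kurtz}(ii) and the Trotter--Kato theorem complete the proof.
\end{proof}

We must also compute overlaps with martingales. Fix a perturbation, $m\in\fM$ and a bounded sequence $b_k\in\cA$. Put
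\begin{gather*}
B_k(t)=\alpha_{k^2t}(b_k)W_{k^2t},\qquad \bar B_k(t)=\int_0^tB_k(r)\,dr,\\
g_k(t,\xi)=k^{-1}\la m_{k^2t},B_k(t)\xi\ra.
\end{gather*}
Note that $|g_k(t,\xi)|\le c\sqrt t\,\|\xi\|$.

\begin{lem}\label{lem:one}
\begin{enumerate}
\item[(i)] If $u_k$ and $k^2\sL^{(k)}u_k$ are bounded, then locally uniformly in $t$
\begin{equation}\label{eq:star}
g_k(t,u_k)=\int_0^tg_k(r,y_k)\,dr+\la m_1,\alpha_1(\bar B_k(t))\eta_k\ra+O(1/k),
\end{equation}
where $y_k=k^2(T_1-I)u_k$ and $\eta_k=k(W_1-V_1)u_k$.
\item[(ii)] If $E(B_k(r))\to x(r)$ weakly on $\cH_0$ for all $r$, then $\bar B_k(t)\to\int_0^tx(r)\,dr$ weak$^*$ in $\cA$.
\item[(iii)] If \emph{(a)} holds and $E(b_k)\to b$ weakly, then $g_k(t,v)\to\la m\otimes1_{[0,t]},b\hU_tv\ra$ for all $v\in\cH_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $B_k(t+s/k^2)=\alpha_s(B_k(t))W_s$. By \eqref{eq:inter} and the definition of $\fM$,
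$$
g_k(t+s/k^2,\xi)=g_k(t,T_s\xi)+k^{-1}\la m_s,\alpha_s(B_k(t))(W_s-V_s)\xi\ra.
$$
Thus $g_k(t+s/k^2,u_k)=g_k(t,u_k)+O(1/k)$ for $s\le1$, and
$$
k^2\{g_k(r+k^{-2},u_k)-g_k(r,u_k)\}=g_k(r,y_k)+\la m_1,\alpha_1(B_k(r))\eta_k\ra.
$$
Integration over $r\in[0,t]$ gives \eqref{eq:star}.

(ii) For each $s$ we have $\|\alpha_s(\bar B_k(t))W_s-\bar B_k(t)\|=O(k^{-2})$, while $W_s\to I$ $\sigma$-strongly. So every weak$^*$ cluster point $z$ of $\bar B_k(t)$ lies in $\cN$, and $z=E(z)=\int_0^tx(r)\,dr$.

(iii) By \eqref{eq:vac}, $E(B_k(r))=Pb_kT_{k^2r}P\to be^{rK}$. For $u\in\Dom K$, parts (i) and (ii) give
$$
g_k(t,u)-\int_0^tg_k(r,Ku)\,dr\to\int_0^t\la m,be^{rK}Lu\ra\,dr.
$$
Take Laplace transforms, using dominated convergence, and put $u=(\lambda-K)^{-1}v$. The transform of $g_k(\cdot,v)$ tends to $\la m,b(\lambda-K)^{-1}L(\lambda-K)^{-1}v\ra$, which is the transform of the asserted limit. If $v\in\Dom K$, then by \eqref{eq:star} the functions $g_k(\cdot,v)$ are within $o(1)$ of a locally equi-Lipschitz family. The claim for such $v$ follows from the Arzel\`a--Ascoli theorem and uniqueness of Laplace transforms. It extends to all $v$ by density.
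\end{proof}

\begin{proof}[Proof of theorem \ref{thm:tk}: construction of $J_k$, and (a)$\Rightarrow$(b)]
Let $\mathfrak X$ be the linear span of the pairs $((\psi_k),\psi)$ of the following two types:
\begin{itemize}
\item the pairs \eqref{eq:word}, formed with any perturbations that satisfy (a), including $W=I$;
\item the pairs $\psi_k=k^{-1}(m_{k^2t}-m_{k^2s})$, $\psi=m\otimes1_{[s,t]}$, with $m\in\fM$.
\end{itemize}
This space is invariant under $\cN$ and depends only on $(\cA,\alpha)$. We claim that
\begin{equation}\label{eq:gram}
\la\psi_k',\psi_k\ra\to\la\psi',\psi\ra\qquad\text{for any two elements of }\mathfrak X.
\end{equation}

For two pairs of the second type there is equality for each $k$.

For two pairs of the first type, pass to a common partition, padding with $W=I$. The functional $\la\psi_k',\alpha_{k^2t_j}(\cdot)\psi_k\ra$ is obtained from $\omega_{u',u}$ by applying alternately maps $\Phi^{(k)}_{k^2(t_i-t_{i-1})}$ and maps $\phi\mapsto\phi(x_i'^*\cdot x_i)$. The latter preserve $\cN_*$, so lemma \ref{lem:two} applies at each step. Evaluating at $I$ gives \eqref{eq:gram}.

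In the mixed case, by refinement and additivity we may assume $[s,t]=[t_{i-1},t_i]$. Write $\psi_k=\alpha_{k^2t}(b_k)W^{(k,i)}_{k^2t,k^2s}\psi_k^-$, where $b_k$ collects the later factors and $\psi_k^-$ the earlier ones. The inner product equals $g_k(t-s,V^*_{k^2s}\psi_k^-)$. By \eqref{eq:inter} and \eqref{eq:vac}, $V_{k^2s}^*\psi_k^-$ and $E(b_k)$ converge strongly to the vacuum components of the corresponding factors of $\psi$. Lemma \ref{lem:one}(iii) now gives \eqref{eq:gram}.

Fix $\nu$ and a unit vector $v\in\cK_\nu$. Consider the elements of $\mathfrak X$ of the form $((v\otimes\rho_k),v\otimes\rho)$, with $\rho_k\in\cR_\nu$ and $\rho\in\hF$. Choose countably many of them whose limits $\rho^1,\rho^2,\dots$ form an orthonormal basis for the closed span of all such $\rho$. By \eqref{eq:gram}, the Gram matrix of $\rho^1_k,\dots,\rho_k^j$ tends to the identity for each $j$. Orthonormalize the first $j(k)$ of these vectors, with $j(k)$ increasing sufficiently slowly, and map $\rho^1,\dots,\rho^{j(k)}$ to the resulting vectors. As $\dim\cR_\nu=\infty$, this map extends to an isometry $J_{k,\nu}:\hF\to\cR_\nu$.

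We have $\|J_{k,\nu}\rho^j-\rho_k^j\|\to0$ for every $j$. By \eqref{eq:gram} and approximation, $\|J_{k,\nu}\rho-\rho_k\|\to0$ for all the elements considered. Using matrix units in $\cN$, we conclude that $q(\psi_k-J_k\psi)\to0$ for every element of $\mathfrak X$ and every finite rank projection $q\in\cN$. Also $\|(I-q)\psi_k\|\to\|(I-q)\psi\|$, which is small for large $q$. Therefore
$$
\|\psi_k-J_k\psi\|\to0\qquad\text{on }\mathfrak X.
$$
This proves \eqref{eq:norm}, the assertion about \eqref{eq:word}, and (b) for fixed $t$. Lemma \ref{lem:two} gives \eqref{eq:master}.

For uniformity in (b), fix $s$ and take $\tilde W=W$. Then
$$
\|W_{k^2(s+h)}u-W_{k^2s}u\|^2=2\re\,(\Phi^{(k)}_{k^2s}\omega_{u,u})(I-W_{k^2h}).
$$
By lemma \ref{lem:two} and \eqref{eq:vac}, this tends to $\|\hU_{s+h}u-\hU_su\|^2$ uniformly for bounded $h$. Since $\hU_tu$ is continuous, it suffices to let $s$ run through a fine finite grid.
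\end{proof}

\begin{proof}[Proof of theorem \ref{thm:tk}: (b)$\Rightarrow$(a)]
By (b) and \eqref{eq:norm}, $E(W_{k^2t})\to e^{tK}$ weakly. For $u\in\Dom K$, put
$$
f=(I-K)u,\qquad u_k=\int_0^\infty e^{-s}T_{k^2s}f\,ds.
$$
Then $k^2\sL^{(k)}u_k=u_k-f$, and $Pu_k\to u$ weakly. In the notation of lemma \ref{lem:one}, $y_k=\int_0^1T_s(u_k-f)\,ds=u_k-f+o(1)$. So \eqref{eq:energy} gives
\begin{equation}\label{eq:defect}
\|\eta_k\|^2=2\re\la u,f\ra-2\|u_k\|^2+o(1)=\|Lu\|^2-2\|u_k-u\|^2+o(1).
\end{equation}

Take $m=Lu$ and $b_k=I$. For $\delta>0$, (b) and \eqref{eq:norm} give
\begin{align*}
g_k(\delta,T_{k^2s}f)&=k^{-1}\la V_{k^2s}m_{k^2\delta},W_{k^2(s+\delta)}f\ra\\
&\to\la m\otimes1_{[s,s+\delta]},\hU_{s+\delta}f\ra=\la m\otimes1_{[0,\delta]},\hU_\delta e^{sK}f\ra.
\end{align*}
Hence $\lim_kg_k(\delta,u_k)=\la m\otimes1_{[0,\delta]},\hU_\delta u\ra=\delta\|Lu\|^2+o(\delta)$.

The integral in \eqref{eq:star} is $O(\delta^{3/2})$ at $t=\delta$. By lemma \ref{lem:one}(ii), the contractions $\delta^{-1}\bar B_k(\delta)$ converge weak$^*$ to $\delta^{-1}\int_0^\delta e^{rK}dr$, which tends to $I$ as $\delta\to0$. Therefore
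$$
\lim_{\delta\to0}\limsup_k\|\delta^{-1}\alpha_1(\bar B_k(\delta))^*m_1-m_1\|=0.
$$
Dividing \eqref{eq:star} by $\delta$ now yields $\la Lu,\eta_k\ra\to\|Lu\|^2$. With \eqref{eq:defect} this gives $\|\eta_k-Lu\|^2+2\|u_k-u\|^2\to0$, and (a) follows.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:input}]
Let $\psi$ be the product of $u\in\cH_0$ and the coherent vector of a step function with values $\beta_1,\dots,\beta_j$. By adaptedness, $W_{k^2t}\Sigma_k\psi$ has the form \eqref{eq:word}, with the perturbations $WD^{\beta_i/k}$. Define $\hU_t\psi$ to be the corresponding limit vector. By \eqref{eq:gram} this preserves inner products. The first assertion follows because such $\psi$ are total.

In particular, the limit evolutions for constant inputs satisfy
$$
\hU_t^{\beta'*}\hU^\beta_t=\exp\{t(\la\beta',\beta\ra-\tfrac12|\beta'|^2-\tfrac12|\beta|^2)\}.
$$
In the bounded case, differentiation at $t=0$ gives
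$$
K^{\beta'*}+K^\beta+L^{\beta'*}L^\beta=\la\beta',\beta\ra-\tfrac12|\beta'|^2-\tfrac12|\beta|^2.
$$
Taking $\beta'=0$ gives the formula for $K^\beta$. Substituting it back gives $N^*N=I$.
\end{proof}

\section{Proofs of the singular perturbation theorems}\label{sec:pf2}

\begin{proof}[Proof of theorem \ref{thm:corr}]
We have $k^2\sL^{(k)}(u+\chi/k)\to y=\sL_2u+\sL_1\chi$. Take $u_k=u+\chi/k+w_k$, with $w_k$ from lemma \ref{lem:kurtz}(i). Then \eqref{eq:triple} converges to $(u,Py,c(u)+(I-V_1)\chi)$. The remaining claims follow from theorem \ref{thm:tk} and lemma \ref{lem:graph}(iii).
\end{proof}

All the necessity statements, including remark \ref{rem:sharp}, rest on the next lemma.

\begin{lem}\label{lem:nec}
Suppose $E(W_{k^2t})\to x(t)$ weakly for all $t$. Assume either that $x(t)=e^{tK}$ with $K$ bounded, or that $\dim\cH_0<\infty$ and $x$ is continuous at $0$. Let $\cG_0\supset\cH_0$ be a closed subspace invariant under the $T_t$. Then every $u\in\cH_0$ is a weak limit of vectors $u_k\in\cG_0$ with $k^2\sL^{(k)}u_k$ bounded.
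\end{lem}

\begin{proof}
Let $u_k=\lambda(\lambda-k^2\sL^{(k)})^{-1}f$ with $f\in\cH_0$ and $\lambda>0$. Then $(T_s-I)u_k\to0$, while $T_s^*\to V_s$ strongly. So all weak cluster points of $u_k$ lie in $\cH_0$, and $u_k$ tends weakly to $\lambda\int_0^\infty e^{-\lambda t}x(t)f\,dt$. In both cases these limits span $\cH_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:kv}]
We work in $\cG_0$. By the spectral theorem, \eqref{eq:gk} says that $Hu$ lies in the range of $Z$. Put $\cE_k(z)=-\re\la z,\sL^{(k)}z\ra$; its square root is a seminorm. For $z\in\Dom\sL^{(k)}\cap\cG_0$ and $\xi\in\cD$, we have $z\in\Dom Z$ and
\begin{equation}\label{eq:form}
\|Zz\|^2\le\cE_k(z),\qquad\la\xi,\sL^{(k)}z\ra=-\la Z\xi,Zz\ra-ik^{-1}\la H\xi,z\ra.
\end{equation}
Indeed, let $f=(I-\sL^{(k)})z$. The corresponding relations for the cutoffs hold for $z^j=(I+Z^2+iH_j/k)^{-1}f$. By assumption \ref{as:ham}, $z^j\to z$. Hence $Zz^j$ is bounded and tends weakly to $Zz$, and \eqref{eq:form} follows.

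\emph{Necessity.} Take $u_k$ from lemma \ref{lem:nec}. By \eqref{eq:form}, $kZu_k$ is bounded. Multiply the second relation in \eqref{eq:form} by $k$ and let $k\to\infty$. This gives $|\la\xi,Hu\ra|\le c\|Z\xi\|$ on the core $\cD$. So $Hu$ lies in the range of $Z$.

\emph{Sufficiency.} Write $Hu=Zhu$ with $hu\perp\ker Z$. The operator $h$ is bounded on $\cH_0$ by the closed graph theorem. Given $u$ and $\delta>0$, choose $\chi\in\cD$ such that $r=Z\chi+ihu$ has norm at most $\delta$. By \eqref{eq:ham},
$$
k^2\sL^{(k)}(u+\chi/k)=-kZr-iH\chi.
$$
We cancel the divergent term with the resolvent of the \emph{perturbed} dynamics. Put $z_k=-k(I-k^2\sL^{(k)})^{-1}Zr$, so that $k^2\sL^{(k)}z_k=z_k+kZr$. By \eqref{eq:form},
$$
\|z_k\|^2+\cE_k(kz_k)=-k\re\la Zz_k,r\ra\le\delta\,\cE_k(kz_k)^{1/2}.
$$
Thus $\|z_k\|\le\delta$ and $\cE_k(kz_k)\le\delta^2$.

Next we bound $k(W_1-V_1)z_k$. Since $\sL^{(k)}kz_k\to Zr$, for $s\le1$ we have
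$$
(T_s-I)kz_k\to\zeta_s=\int_0^se^{-s'Z^2}Zr\,ds',\qquad\sL^{(k)}(T_s-I)kz_k\to-Z^2\zeta_s,
$$
with bounds uniform in $s$. The spectral theorem gives $\|\zeta_s\|\le\delta$ and $\|Z\zeta_s\|\le\delta$. Hence $\limsup_k\cE_k(T_skz_k)\le4\delta^2$. By \eqref{eq:energy},
$$
\|k(W_1-V_1)z_k\|^2=\|(T_1-I)kz_k\|^2+2\int_0^1\cE_k(T_skz_k)\,ds\le9\delta^2+o(1).
$$

Now let $u_k=u+\chi/k+z_k+w_k$, where $w_k$ is given by lemma \ref{lem:kurtz}(i) for $y=-iH\chi$. Then \eqref{eq:triple} is eventually within $O(\delta)$ of
$$
\big(u,\ -iPH\chi,\ c(u)+(I-V_1)\chi\big).
$$
The second entry equals $-ih^*Z\chi=-h^*hu+O(\delta)$. To treat the third, put
$$
m_t(\chi)=(I-V_t)\chi+\int_0^tV_sZ^2\chi\,ds.
$$
This is a reverse martingale, and letting $t\to0$ in $t^{-1}\|m_t(\chi)\|^2$ shows that $\|m(\chi)\|^2=2\|Z\chi\|^2$. So $Z\chi\mapsto m(\chi)/\sqrt2$, defined for $\chi\in\Dom Z^2$, extends to an isometry $\iota:(\ker Z)^\perp\to\fM$ that commutes with $\cN$. By \eqref{eq:ham}, the third entry is $m_1(\chi)-\int_0^1V_sZr\,ds$, and
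$$
\Big\|\int_0^1V_sZr\,ds\Big\|^2=\int_0^1\!\!\int_0^1\la Zr,e^{-|s-s'|Z^2}Zr\ra\,ds\,ds'\le2\delta^2.
$$
Letting $\delta\to0$, we find $(u,-h^*hu,-i\sqrt2\,\iota hu)\in\fT$. By lemma \ref{lem:graph}(iii), $W^{(k)}$ converges with $K=-h^*h$ and $L=-i\sqrt2\,\iota h$. The stated formulas follow from the spectral theorem.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sector}]
For $f\in\cG_0$, let $\|f\|_{-1}=\sup\{|\la\xi,f\ra|:\xi\in\cG_0,\ \|\xi\|_1\le1\}$. By lemma \ref{lem:fock} and \eqref{eq:born}, $V_1^*W'$ and $V_1^*W''$ preserve $\cG_0$. Fix $u\in\cH_0$ and put $f=f_u=V_1^*W'u$.

\emph{Step 1: the bound \eqref{eq:var} is equivalent to $\|f\|_{-1}<\infty$.} The sum $\sum_{i<\ell}V_iW'u$ differs from $\int_0^\ell V_sCu\,ds$ by a creation integral of norm $O(\sqrt\ell)$. It differs from $\sum_{i<\ell}V_{i+1}f$ by the orthogonal sum $\sum_{i<\ell}V_iQ_1W'u$. So \eqref{eq:var} means that
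\begin{equation}\label{eq:sums}
\Big\|\sum_{i<\ell}V_if\Big\|=O(\sqrt\ell).
\end{equation}
Expanding the norms, we have the identities
\begin{equation}\label{eq:abel}
2(1-\rho)\|\chi_\rho\|^2+\rho\|\chi_\rho\|_1^2=2\re\la\chi_\rho,f\ra=\|f\|^2+(1-\rho^2)\Big\|\sum_{i\ge0}\rho^iV_if\Big\|^2.
\end{equation}
If \eqref{eq:sums} holds, summation by parts shows that these quantities are bounded as $\rho\uparrow1$. Since $f=(1-\rho)\chi_\rho+\rho(I-T)\chi_\rho$, the sector condition then gives $\|f\|_{-1}<\infty$.

Conversely, let $\|f\|_{-1}<\infty$ and $\rho=1-1/\ell$. By \eqref{eq:abel}, $\|\chi_\rho\|_1=O(1)$ and $\|\chi_\rho\|=O(\sqrt\ell)$. Write
$$
V_1f=(V_1-I)\chi_\rho+Q_1\chi_\rho+\ell^{-1}V_1T\chi_\rho
$$
and apply $\sum_{i<\ell}V_i$. The first term telescopes. The second gives an orthogonal sum, with $\|Q_1\chi_\rho\|\le\|\chi_\rho\|_1$. The third contributes at most $\|\chi_\rho\|$. This proves \eqref{eq:sums}.

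\emph{Step 2: necessity.} By \eqref{eq:born},
\begin{equation}\label{eq:gard}
\|\xi\|_1\le\|(W_1-V_1)\xi\|+ck^{-1}\|\xi\|\qquad(\xi\in\cG_0).
\end{equation}
Take $u_k$ from lemma \ref{lem:nec}. By \eqref{eq:energy} and \eqref{eq:gard}, $k\|u_k\|_1$ is bounded. The sector condition then bounds $\|k(I-T)u_k\|_{-1}$. But
$$
k(I-T)u_k=k(I-T_1^{(k)})u_k+k(T_1^{(k)}-T)u_k\to f\quad\text{weakly},
$$
so $\|f\|_{-1}<\infty$.

\emph{Step 3: sufficiency.} Let $v\in\cH_0$ and $\xi\in\cG_0$. As $W_1^{(k)}$ is isometric,
$$
\la v,W'\xi\ra=-\la W'v,\xi\ra=-\la f_v,\xi\ra-\la W'v,(I-V_1)\xi\ra.
$$
The uniform boundedness principle therefore gives
\begin{equation}\label{eq:ub}
\|PW'\xi\|\le c\|\xi\|_1.
\end{equation}

The form $\la\xi,(I-T)\xi'\ra$ is bounded and coercive on the completion of $\cG_0/\cH_0$ under $\|\cdot\|_1$. By the Lax--Milgram lemma, for each $\delta>0$ there is $\chi\in\cG_0$ such that $r=f-(I-T)\chi$ satisfies $\|r\|_{-1}\le\delta$. These vectors can be chosen to converge in the completion as $\delta\to0$. By \eqref{eq:ub}, the limits
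$$
Ku=\lim_{\delta\to0}P(W''u+W'\chi),\qquad Lu=\lim_{\delta\to0}\,(W'u+(I-V_1)\chi)
$$
exist.

Put $z_k=k\{I+k^2(I-T_1^{(k)})\}^{-1}r$. By \eqref{eq:energy} and \eqref{eq:gard},
$$
\|z_k\|^2+\tfrac12\|k(W_1-V_1)z_k\|^2=k\re\la z_k,r\ra\le\delta\big(\|k(W_1-V_1)z_k\|+c\|z_k\|\big).
$$
So $z_k$ and $k(W_1-V_1)z_k$ are $O(\delta)$, uniformly in $k$. Let $y=V_1^*(W''u+W'\chi)$. As $\ker(I-T)=\cH_0$, there is $\chi'\in\cG_0$ with $\|y-Py-(I-T)\chi'\|\le\delta$. For $u_k=u+k^{-1}\chi+k^{-2}\chi'+z_k$, the expansion \eqref{eq:born} gives
\begin{align*}
k^2(T_1^{(k)}-I)u_k&=y-(I-T)\chi'+z_k+o(1),\\
k(W_1-V_1)u_k&=W'u+(I-V_1)\chi+k(W_1-V_1)z_k+o(1).
\end{align*}
Let $\delta\to0$ slowly with $k$. Lemma \ref{lem:graph}(ii) gives $(u,Ku,Lu)\in\fT$, and convergence follows from lemma \ref{lem:graph}(iii).

\emph{Step 4: coefficients and inputs.} The difference $d=\chi_\rho-\chi$ solves $(I-\rho T)d=r-(1-\rho)T\chi$. Hence
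$$
(1-\rho)\|d\|^2+\tfrac\rho2\|d\|_1^2\le\delta\|d\|_1+(1-\rho)\|d\|\,\|\chi\|,
$$
so that $\limsup_{\rho\uparrow1}\|d\|_1\le2\delta$. With \eqref{eq:ub}, this proves the stated formulas.

By the It\^o rule, $WD^{\beta/k}$ solves \eqref{eq:int} with the same $C$, with $M+\beta$ in place of $M$, and with $Y_2-M^*\beta-\frac12|\beta|^2$ in place of $Y_2$. So it converges as well. The formula for $L$ is linear in $W'$, and corollary \ref{cor:input} applies in full.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:fd}]
Let $\Delta y=Y_0^*y+yY_0+F^*yF$ be the generator of $\cP$. By lemma \ref{lem:fock} and the It\^o rule, $\sL^{(k)}$ has the form required in theorem \ref{thm:corr} on the finite dimensional space $\cD=\cG_0$, where
$$
\sL_0^*(yv)=(\Delta y)v,\qquad\sL_1^*(yv)=(Y_1^*y+G^*yF)v,\qquad\sL_2^*(yv)=Y_2^*yv.
$$
In particular, $P\sL_1P=E(C)$. If there is a limit, lemma \ref{lem:nec} gives $E(C)u=\lim kP\sL^{(k)}u_k=0$.

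Conversely, let $E(C)=0$. The range of $\sL_0$ on $\cG_0$ is $\cG_0\ominus\cH_0$, so the Poisson equation is solvable. Theorem \ref{thm:corr} applies with $\cD_0=\cH_0$ and $c(u)=W'u$. An input $\beta$ leaves $C$ unchanged, and changes $\sL_1$ and $W'$ by terms linear in $\beta$. So corollary \ref{cor:input} applies in full.

The time average of $\cP_t(C)$ vanishes, so $\Delta X=-C$ has a solution. For $v\in\cH_0$ we have $\sL_1^*v=C^*v=-\sL_0^*(X^*v)$. Hence
$$
\la v,\sL_1\chi\ra=\la X^*v,\sL_1u\ra=\la v,(XY_1+F^*XG)u\ra,
$$
which gives $K$.

Finally, on vacuum vectors $d\alpha_t(X)=\alpha_t(S^*[X,F])\,dA_t^\dag-\alpha_t(C)\,dt$. Summing the formula of theorem \ref{thm:corr} over unit steps therefore gives
$$
(L^\beta u)_\ell=\int_0^\ell\alpha_s(S^*G_\beta)\,dA_s^\dag\,u+O(1).
$$
Between vectors that are in the vacuum after time $\ell$, the operator $x=\alpha_\ell(x)$ may be replaced by $\alpha_\ell(\hat x)$, where $\hat x=\mathbb E[x]$ is fixed by $\cP$. Under the commutation hypothesis, $d\alpha_t(\hat x)=\alpha_t(S^*\hat xS-\hat x)\,d\Lambda_t$. The It\^o rule now yields
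$$
\ell\,\la L^{\beta'}v,xL^\beta u\ra=\ell\,\la v,G_{\beta'}^*\hat xG_\beta u\ra+O(\sqrt\ell),
$$
and we let $\ell\to\infty$.
\end{proof}

\end{document}
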